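\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\chr}{char}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
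\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\oC}{\overline C}

\begin{document}

\title[Strict homotopy invariance on singular schemes]{Strict homotopy invariance of Nisnevich sheaves with GW-transfers on singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a homotopy invariant presheaf with GW-transfers over a field of characteristic $p>0$, and let $\overline\cF$ be the canonical extension of $\cF_\Nis$ to all schemes of finite type. We prove that
$$H^i_\Nis(\A^1\times X,\overline\cF)[1/p]\simeq H^i_\Nis(X,\overline\cF)[1/p]$$
for every such scheme $X$, with arbitrary singularities.
Over a noetherian base of characteristic $p$ and any finite dimension, we prove that a sheaf of $\Z[1/p]$-modules with GW-transfers is strictly homotopy invariant as soon as its $H^0$ and $H^1$ are homotopy invariant. With the same coefficients, the cohomology sheaves of $\A^1$-local complexes are strictly homotopy invariant, so $\A^1$-localisation preserves connectivity. Each of the three invariance statements fails without inverting $p$, and fails rationally in characteristic zero.
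\end{abstract}

\maketitle

\section{Introduction.}

This article extends the strict homotopy invariance theorem for presheaves with GW-transfers to singular schemes and to bases of arbitrary dimension. The original theorem, due to Druzhinin \cite{D1}, concerns a homotopy invariant presheaf $\cF$ with GW-transfers over a perfect field of characteristic different from $2$. It states that the groups
$$N^i(X,\cF)=\Coker\bigl(H^i_\Nis(X,\cF_\Nis)\to H^i_\Nis(\A^1\times X,\cF_\Nis)\bigr)$$
vanish for all smooth $X$. As with Voevodsky's theorem \cite{V}, the purpose is to describe effective motives in terms of their cohomology sheaves.

For smooth schemes over a field the question is settled. Garkusha and Panin \cite{GP} treated framed transfers, Druzhinin \cite{D2} removed all conditions on the field, and Garkusha \cite{G} gave another proof over imperfect fields after inverting the characteristic. Over a base of positive dimension there are two obstacles. First, sheafification does not preserve homotopy invariance of cohomology. Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO} give counterexamples, and a corrected theorem for one-dimensional bases. Second, in dimension two even the cohomology sheaves of an $\A^1$-local complex need not be strictly homotopy invariant. This is the source of Ayoub's counterexample \cite{Ay} to Morel's connectivity conjecture.

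We show that in characteristic $p$ the second obstacle disappears after inverting $p$, and that the first is then detected in degrees $0$ and $1$. To state the result for singular schemes, extend $\cF_\Nis$ to separated $k$-schemes of finite type by
$$\overline\cF(X)=\Hom\bigl(GWCor_k(-,X),\cF_\Nis\bigr),$$
where $\Hom$ is taken in presheaves with GW-transfers on $Sm_k$. This is a Nisnevich sheaf, and it equals $\cF_\Nis$ on smooth schemes.

\begin{theorem}\label{th:sing}
Let $k$ be a field of characteristic $p>0$ and $\cF$ a homotopy invariant presheaf with GW-transfers on $Sm_k$. For every separated $k$-scheme $X$ of finite type and every $i$, the group $N^i(X,\overline\cF)$ is $p$-primary torsion.
\end{theorem}

Now let $S$ be a separated noetherian scheme of finite dimension, and let $\Lambda$ be a commutative ring such that
\begin{equation}\label{eq:coef}
\Lambda\otimes_\Z k(s)=0\quad\text{for every non-generic point }s\in S.
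\end{equation}
The main case is that of an $\mathbb F_p$-scheme $S$ with $\Lambda=\Z[1/p]$ or $\mathbb Q$. If $S$ is the spectrum of a field, then $\Lambda$ is arbitrary.

\begin{theorem}\label{th:base}
Assume \eqref{eq:coef}. For a homotopy invariant presheaf $\cF$ of $\Lambda$-modules with GW-transfers on $Sm_S$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cF_\Nis$ is strictly homotopy invariant;
\item[(b)] $N^0(X,\cF)=N^1(X,\cF)=0$ for all $X\in Sm_S$;
\item[(c)] for every non-generic $s\in S$, the kernel and the cokernel of the morphism of sheaves $\cF_\Nis\to j_*j^*\cF_\Nis$ on $Sm_{S_s}$ are homotopy invariant, where $j\colon S_s-s\to S_s=\Spec\cO_{S,s}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:cx}
Assume \eqref{eq:coef}. A complex of presheaves of $\Lambda$-modules with GW-transfers on $Sm_S$ is $\A^1$-local if and only if its cohomology sheaves are strictly homotopy invariant.
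\end{theorem}

Over a field condition (c) is empty, so Theorem \ref{th:base} contains the theorem of \cite{D1}. The case of fields is an input to our proof and is not reproved. The implication (b)$\Rightarrow$(a) is an analogue of Morel's theorem over perfect fields \cite[Theorem 5.46]{Mo}, and Theorem \ref{th:sing} is an analogue of Weibel's theorem on the groups $NK_i$ \cite{W}. Example \ref{ex:cusp} shows that Theorem \ref{th:sing} holds neither integrally nor in characteristic zero, and that \eqref{eq:coef} is necessary for $S=\A^2_k$.

Induction on the dimension reduces the theorems to a cohomology sheaf supported on the closed fibre over a local base. Its sections over the affine line are given on \'etale neighbourhoods $C$ of the closed fibre of $\A^1$. We have to compare their values at $0$ and $1$, although these two points are not homotopic in $C$. The main step is the following.

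\begin{theorem}[Theorem \ref{th:rig}(3)]
Let $S$ be local with positive residue characteristic, and let $K$ be an $\A^1$-local complex with GW-transfers whose $i$-th cohomology sheaf is supported on the closed fibre. Then the values at $0$ and $1$ of a class in $H^i_\Nis(C,K)$ differ locally by a torsion element.
\end{theorem}

The proof combines two facts. A locally trivial class does not change under sufficiently small deformations of a divisor on $C$. On the other hand, for large $r$ the divisor $p^r([1]-[0])$ is homotopic to a combination of such small deformations.

Several tools come from earlier work. The rescaling in Lemma \ref{lm:scale} is modelled on Quillen's patching lemma \cite{Q}. The compactification uses the contraction argument of \cite[6.7]{BLR}. Parts (1) and (2) of Theorem \ref{th:rig} are variants of the rigidity theorems of \cite{Ga,SV,AD,D3}. The passage to the closed fibre follows the method of \cite{DKO}.

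\subsection{Overview of the text}
Section \ref{sect:cor} recalls GW-correspondences and extends hypercohomology to singular schemes. Sections \ref{sect:comp} and \ref{sect:fun} contain the geometric constructions. Section \ref{sect:rig} proves the rigidity theorem, and Section \ref{sect:fib} treats sheaves supported on the closed fibre. The main theorems and the examples are in Section \ref{sect:main}.

\subsection{Notation}
The base $S$ is separated, noetherian and of finite dimension. We write $Sch_S$ for separated $S$-schemes of finite type and $Sm_S$ for the smooth ones. The zero scheme of $f$ is $Z(f)$. The henselisation of $A[v_1,\dots,v_m]$ along $(v)$ is $A\{v\}$. Presheaves are extended by colimits to filtered limits of schemes with affine transition maps.

Sheaves, stalks and cohomology refer to the Nisnevich topology. For a complex $K$ we write $\cH^i(K)$ for its cohomology sheaves and define $N^i(X,K)$ using hypercohomology. We call $K$ \emph{$\A^1$-local} if all $N^i(X,K)$ vanish for $X\in Sm_S$. For a sheaf this is strict homotopy invariance.

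The following standard facts are used without comment. The groups $N^i$ form long exact sequences and commute with filtered colimits. A complex with strictly homotopy invariant cohomology sheaves is $\A^1$-local, since the cohomological dimension is finite. A complex is $\A^1$-local if and only if it is so over every $S_s$. A presheaf is homotopy invariant if and only if the pullbacks $i_0^*$ and $i_1^*$ along the zero and unit sections always agree, so this property passes to subquotients.

\section{GW-correspondences}\label{sect:cor}

\subsection{The category $GWCor_S$}
We use the definition of \cite{D1}, allowing singular schemes. For $X,Y\in Sch_S$ let $\mathcal P(X,Y)$ be the category of coherent sheaves on $X\times_SY$ whose support is finite over $X$ and whose direct image on $X$ is locally free. It has the duality $M^\vee=\mathcal Hom_{\cO_X}(M,\cO_X)$. The group $GWCor_S(X,Y)$ is the group completion of the monoid of nondegenerate symmetric spaces in $\mathcal P(X,Y)$. Composition is given by the tensor product. A \emph{presheaf with GW-transfers} is an additive presheaf on this category. Unless stated otherwise, it is defined on smooth schemes only.

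Let $H(M)=M\oplus M^\vee$ denote the hyperbolic space. The class $h=H(\cO_S)$ acts on every presheaf with GW-transfers and commutes with the transfers. If $M$ carries a nondegenerate form $q$, then $H(M)=h\cdot(M,q)$.

\begin{lemma}\label{lm:sublag}
Let $(M,q)$ be a symmetric space in $\mathcal P(X,Y)$, and let $L\subset M$ be an isotropic subsheaf with $M/L\in\mathcal P(X,Y)$. Then $(M,q)$ is $\A^1$-homotopic to $H(L)\oplus L^\perp/L$. In particular, $H(-)$ is additive on short exact sequences up to homotopy.
\end{lemma}
\begin{proof}
Restrict $q$ to $\lambda^{-1}L[\lambda]+L^\perp[\lambda]+\lambda M[\lambda]\subset M[\lambda^{\pm1}]$. This form takes values in $\cO_X[\lambda]$. Its fibres at $1$ and $0$ are the two spaces in question, and it is nondegenerate. For the last claim apply this to $M'\subset M\subset H(M)$.
\end{proof}

\begin{lemma}\label{lm:h}
Over a henselian local ring of residue characteristic $p>0$ we have $4h=8$.
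\end{lemma}
\begin{proof}
In such a ring $-1$ is a sum of four squares. For odd $p$ this follows from Hensel's lemma. For $p=2$ take a root $x$ of $x^2+x+2$; then $-1=(2x+1)^2+4+1+1$. Multiplication by a quaternion of norm $-1$ gives $4\langle-1\rangle=4$. Finally $h=1+\langle-1\rangle$, because $H(\Z)\oplus\langle1\rangle\simeq\langle1,1,-1\rangle$.
\end{proof}

\subsection{Extension to singular schemes}

\begin{lemma}\label{lm:L}
Let $\Lambda$ be any commutative ring and $K$ a complex of presheaves of $\Lambda$-modules with GW-transfers. There are a complex $LK$ of such presheaves on all of $Sch_S$ and a stalkwise quasi-isomorphism $K\to LK|_{Sm_S}$ with the following properties.
\begin{itemize}
\item[1)] $LK$ satisfies \'etale excision on $Sch_S$, and $H^i(LK(X))=H^i_\Nis(X,K)$ for smooth $X$.
\item[2)] If $K$ is $\A^1$-local, then the cohomology presheaves of $LK$ are homotopy invariant on $Sch_S$.
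\item[3)] For a presheaf $\cF$, the complex $L\cF$ lies in degrees $\ge0$. The sheaf $\cF_\Nis$ has GW-transfers, and $H^0(L\cF(X))=\Hom(GWCor_S(-,X),\cF_\Nis)$.
\end{itemize}
\end{lemma}
\begin{proof}
Presheaves with zero stalks form a localising subcategory, and the quotient by it is a Grothendieck category. Take a K-injective resolution of $K$ there \cite[Tag 079P]{St}, and let $J$ be its image under the section functor. Then $K\to J$ is a stalkwise quasi-isomorphism, and $\Hom^\bullet(-,J)$ sends stalkwise quasi-isomorphisms to quasi-isomorphisms. Put
$$\Lambda(X)=\Lambda\otimes GWCor_S(-,X)|_{Sm_S},\qquad LK(X)=\Hom(\Lambda(X),J).$$

1) Let $T$ be the henselisation of a smooth scheme at a point $t$. A finite $T$-scheme is a disjoint union of henselian local schemes. Hence $GWCor_S(T,X)=\bigoplus_xG_x$, where $x$ runs over the closed points of $X_t$ and $G_x$ is generated by the spaces with local support centred at $x$. Such a support lifts uniquely to a Nisnevich neighbourhood of $x$, so $G_x$ does not change on passing to this neighbourhood. Thus, if $X'\to X$ is \'etale and is an isomorphism over a closed subscheme $Z$, then
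$$\Cone(\Lambda(X'-Z)\to\Lambda(X'))\to\Cone(\Lambda(X-Z)\to\Lambda(X))$$
is a stalkwise quasi-isomorphism. This gives excision. A complex which satisfies excision and vanishes on the empty scheme computes its own hypercohomology \cite[Theorem 3.4]{CHSW}.

2) Put $J'=J(\A^1\times-)$. The maps $i_0^*,i_1^*\colon J'\to J$ are left inverse to the quasi-isomorphism $J\to J'$, so they are chain homotopic. A cocycle $a\colon\Lambda(\A^1\times X)\to J[i]$ defines a cocycle $\Lambda(X)\to J'[i]$ by $\Phi\mapsto a(\mathrm{id}\times\Phi)$. Its composites with the two maps are $i_0^*a$ and $i_1^*a$, which are therefore cohomologous.

3) Use an injective resolution. By 1), the kernel of $J^0\to J^1$ is $\cF_\Nis$.
\end{proof}

\subsection{Framed correspondences}
A framed correspondence of level $m$ from $X$ to $Y$ consists of a closed subset $Z\subset\A^m_X$ finite over $X$, an \'etale neighbourhood $V$ of $Z$ taken up to refinement, and a morphism $(\varphi,g)\colon V\to\A^m\times Y$ such that $Z$ is the zero set of $\varphi$; see \cite{GP}. If $X$ is affine, then affine neighbourhoods $V$ are cofinal \cite[Appendix A]{EHKSY}.

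The scheme $Z(\varphi)$ is finite and flat over $X$. It carries the nondegenerate form
$$(a,b)\mapsto\operatorname{Res}\bigl[ab\,dt_1\cdots dt_m/\varphi_1,\dots,\varphi_m\bigr].$$
By base change and transitivity for the residue symbol \cite[Appendix A]{Co}, this defines a functor from framed correspondences to $GWCor_S$. It takes disjoint unions of supports to sums, and it takes $\sigma_X=(0_X,\A^1_X,t,\mathrm{pr})$ to the identity. So every presheaf with GW-transfers is a \emph{stable linear framed presheaf}: disjoint unions act as sums and $\sigma$ acts as the identity. We use the following known theorem.

\begin{theorem}[\cite{GP,D2}]\label{th:field}
Over any field, the sheaf associated with a homotopy invariant stable linear framed presheaf is strictly homotopy invariant.
\end{theorem}

For $\Z[1/p]$-modules over imperfect fields see also \cite[Theorem A]{G}.

\section{Compactification of neighbourhoods of the affine line}\label{sect:comp}

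In this section and the next, $(A,\fm)$ is a noetherian henselian local ring and $I\subset\fm$ is an ideal.

\begin{definition}
An \emph{$I$-line} is an affine scheme $C$ with an \'etale morphism $t\colon C\to\A^1_A$ which is an isomorphism over $A/I$.
\end{definition}

For a monic $g\in A[t]$, the scheme $Z(g)\subset\A^1_A$ is henselian along $I$. Hence it lifts uniquely to a Cartier divisor $Z_g\subset C$, and $Z_{gg'}=Z_g+Z_{g'}$. We write $c_0,c_1$ for the sections $Z_t,Z_{t-1}$, and put $D=Z_t$.

\begin{definition}
Suppose that $D$ is the whole zero scheme of $t$ on $C$. A \emph{good compactification of level $m\ge1$} consists of an open immersion $C\subset\oC$, a finite morphism $w\colon\oC\to\PP^1_A$ such that $w^*(\infty)$ is a positive multiple of $D$, and an ideal $\cJ$ with zero set $\oC-C$ such that $H^1(\oC,\cJ(mD))=0$.
\end{definition}

These data are preserved by finite flat local base change, with the same $m$.

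\begin{lemma}\label{lm:comp}
Every $I$-line contains an open $I$-line with a good compactification.
\end{lemma}
\begin{proof}
By Zariski's main theorem, $C$ is open in a scheme $P$ finite over $\PP^1_A$. The divisor $D$ is finite over $A$, hence closed in $P$. The maps
$$H^1(P,\cO((r-1)D))\to H^1(P,\cO(rD))$$
are surjections of finite $A$-modules, so they are bijective for large $r$. For such $r$ some section of $\cO(rD)$ is invertible along $D$. It defines $w\colon P\to\PP^1_A$ with $w^*(\infty)=rD$. Let $P\to\oC\to\PP^1_A$ be the Stein factorisation. The first map is surjective, and it is an open immersion on the quasi-finite locus of $w$.

Each fibre of $C$ over $\Spec A/I$ is an affine line meeting $D$, so $w$ is non-constant on it. Thus the quasi-finite locus contains $C_{A/I}$. Invert a function congruent to $1$ modulo $I$ so that $C$ lies in this locus and $Z(t)=D$. Since $D$ is ample on $\oC$, any large $m$ will do.
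\end{proof}

\begin{lemma}\label{lm:tk}
Given a good compactification and $N\ge1$, there is $k_0\ge1$ such that for all $k\ge k_0$ the function $t^{-k}$ on $C-D$ is congruent modulo $I^N$ to an element of $\Gamma(\oC-D,\cJ)$.
\end{lemma}
\begin{proof}
Write $\oC-D=\Spec R$, $B=A/I^N$ and $u=t^{-1}$. The restriction map $R/I^NR\to B[u^{\pm1}]$ defines the open complement of the zero set of $\cJ$. Let $R'$ be generated by its image and $u$.

For each residue field $\kappa$ of $B$, the map $\A^1_\kappa\to\oC$ extends to $\PP^1_\kappa$ and sends $\infty$ outside $C$. Hence, in the image of any element of $R$, the negative powers of $u$ have nilpotent coefficients. In particular $R'_{red}=B_{red}[u]$. The image of $w$ has positive degree in $u$ and an invertible leading coefficient. So $u$ is integral over $R$ modulo nilpotents, and $R'$ is finite over $R$.

The cokernel of $R\to R'$ is supported on the zero set of $\cJ$, so it is killed by some $\cJ^c$. A prime of $R'$ not containing $u$ lies over $C$. Therefore $u^{k_0}\in\cJ^{c+1}R'$ for some $k_0$, and this ideal of $R'$ lies in the image of $\cJ$.
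\end{proof}

\section{Construction of functions on relative curves}\label{sect:fun}

We need Tougeron's form of the implicit function theorem, and recall its proof.

\begin{lemma}\label{lm:newton}
Let $\Psi\in A\{z\}^b$ have Jacobian matrix $T$ at the origin. Suppose that an ideal $\fa$ kills $\Coker T$ and that $\Psi(0)\in\fa^2\fm A^b$. Then $\Psi$ has a zero with coordinates in $\fm$.
\end{lemma}
\begin{proof}
Choose generators $a_j$ of $\fa$ and matrices $B_j$ with $TB_j=a_j$. Substitute $z=\sum a_iu_i$, with new vectors of variables $u_i$. There are vectors $\varepsilon_{ij}$ with entries in $\fm$ and $Q_{ij}$ with entries in $(u)^2$ such that
$$\Psi=\sum_ia_iTu_i+\sum_{i,j}a_ia_j(\varepsilon_{ij}+Q_{ij})=\sum_ia_iT\Bigl(u_i+\sum_jB_j(\varepsilon_{ij}+Q_{ij})\Bigr).$$
The expressions in the large brackets have a common zero in $\fm$ by Hensel's lemma.
\end{proof}

Call two monic polynomials $g,g'$ \emph{linked} on $C$ if there is a function $f$ on $C\times\A^1$ such that $Z(f)$ is finite over $\A^1_A$ and has fibres $Z_g$ and $Z_{g'}$ at $0$ and $1$. Then $Z(f)$ is flat over $\A^1_A$, so $\deg g=\deg g'$. Its dualising sheaf is trivialised by $dt/f$, so $\cO_{Z(f)}$ carries a nondegenerate symmetric form.

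\begin{proposition}\label{prop:link}
Let $C$ have a good compactification of level $m$. Let $n\ge1$ be invertible in $A$, and let $f_1,\dots,f_e\in A$, $e\ge1$, generate an ideal $\fa$ containing a power of $I$. Then there are $N$ and $k_0$ with the following property. If $g$ is monic and
$$t^{-\deg g}g\equiv1\mod(I^N,t^{-k_0})\quad\text{in }A[t^{-1}],$$
then there are $l\ge0$ and $v_1,\dots,v_e\in\fm[t]$ of degree less than $m$ such that
$$g_v=g\cdot\Bigl(t^l\prod_j(t^m+f_jv_j)\Bigr)^n$$
is linked to a power of $t$.
\end{proposition}
\begin{proof}
Choose $N$ with $I^N\subset\fa^2\fm$, and take $k_0$ from Lemma \ref{lm:tk}. There is $\phi_0\in1+\Gamma(\oC-D,\cJ)$ congruent to $t^{-\deg g}g$ modulo $I^N$. Choose $l$ so that $b=\deg g_v$ is at least the order of the pole of $\phi_0$ along $D$. Let $\sigma_i$ generate $\Gamma(\oC,\cJ(bD))$ and put $\phi=\phi_0+\sum z_i\sigma_i$.

Let $z$ denote the unknowns $z_i$ together with the coefficients of the $v_j$. Over $A\{z\}$, the restriction of $t^b\phi\in\cO(C)$ to $Z_{g_v}$ is a polynomial $\Psi$ in $t$ of degree less than $b$. We shall solve $\Psi=0$.

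Write $g_0=t^mg_1$ for the value of $g_v$ at $v=0$. Modulo $I^N$ we have $C=\A^1$ and $t^b\phi_0=g_0$. Hence $\Psi(0)\equiv0$, and the linear part of $\Psi$ is congruent to
\begin{equation}\label{eq:lin}
\sum_iz_i\,(t^b\sigma_i)|_{Z_{g_0}}-n\,g_1\sum_jf_jv_j\ \in A[t]/g_0 .
\end{equation}
The image of the second sum is $\fa$ times the kernel of $A[t]/g_0\to A[t]/g_1$. The first sum maps onto $A[t]/g_1$ provided that
$$H^1(\oC,\cJ(bD-Z_{g_1}))=0.$$
To prove this vanishing, note that on the closed fibre the section $\phi_0$ of $\cO(bD)$ has divisor $mD+Z_{g_1}$. So $\cO(bD-Z_{g_1})$ and $\cO(mD)$ are isomorphic on this fibre. The functor $H^1(\oC,-)$ is right exact, and the vanishing follows from $H^1(\oC,\cJ(mD))=0$ by Nakayama's lemma.

Thus $\fa$ kills the cokernel of \eqref{eq:lin}. Since $I^N\subset\fa\fm$, Nakayama's lemma shows that $\fa$ also kills the cokernel of the linear part of $\Psi$. Lemma \ref{lm:newton} gives a solution $z$ in $\fm$.

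For this solution put $f=t^b(1-\lambda+\lambda\phi)$. Its zero scheme is that of a section of $\cO(bD)$ on $\oC\times\A^1$ which is invertible along $(\oC-C)\times\A^1$. Hence $Z(f)$ is proper and affine over $\A^1_A$, so it is finite, and it is flat. The fibre at $0$ is $Z_{t^b}$. The fibre at $1$ has degree $b$ and contains $Z_{g_v}$, so it equals $Z_{g_v}$.
\end{proof}

\begin{corollary}\label{cor:link}
If $C$ is an $I$-line and $n$ is invertible in $A$, then $(t-1)q^n$ is linked to $t\cdot(t^{\deg q})^n$ for some monic $q$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lm:comp} and the proposition with $e=1$, $f_1=1$ and $g=(t-1)q_0^n$. Here $t^{-\deg q_0}q_0$ is a long enough truncation of $(1-t^{-1})^{-1/n}\in\Z[1/n][[t^{-1}]]$.
\end{proof}

\section{Rigidity}\label{sect:rig}

In this section and the next, $S$ is local with closed point $s$ and residue field $k$, and $U=S-s$. Let $A$ be the henselian local ring of some $Y\in Sm_S$ at a point over $s$. Let $I\subset A$ be generated by the maximal ideal of $\cO_{S,s}$. We call a presheaf $P$ \emph{rigid} if
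$$c_0^*=c_1^*\colon P(C)\to P(A)$$
for every such $A$ and every $I$-line $C$.

\begin{theorem}\label{th:rig}
Let $P$ be a homotopy invariant presheaf with GW-transfers.
\begin{itemize}
\item[(1)] If $nP=0$ for an integer $n$ invertible in $k$, then $hP$ is rigid.
\item[(2)] If $hP=0$ and $\chr k\ne2$, then $P$ is rigid.
\item[(3)] Let $\chr k=p>0$, and let $P=H^i_\Nis(-,K)$ for an $\A^1$-local complex $K$ with GW-transfers. If $P_\Nis$ vanishes on $Sm_U$, then $P/P_{tors}$ is rigid.
\end{itemize}
\end{theorem}

Part (3) requires two preliminary statements. Put $E=H^i(LK)$. This extends $P$ to singular schemes. By Lemma \ref{lm:L}, the corresponding groups with supports $E_Z$ are homotopy invariant and satisfy \'etale excision.

\begin{lemma}\label{lm:scale}
Let $B$ be a noetherian $\cO(S)$-algebra, $f\in B$, and $v=(v_1,\dots,v_m)$. If $\gamma\in E(B\{v\})$ vanishes in $E(B_f\{v\})$, then $\gamma(f^Mv)=\gamma(0)$ for some $M$.
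\end{lemma}
\begin{proof}
The class $\gamma$ is defined on an \'etale neighbourhood $V$ of the zero section of $\A^m_B$. It vanishes on an affine \'etale neighbourhood $V'$ of the zero section of $V_f$. By \cite[Tag 00U9]{St}, after an affine change of the variables $y$ and a linear change of the equations, $V'$ is given over $B_f$ by
$$y=\ell(v)+Q(v,y).$$
Here $\ell$ is linear, $Q$ has order at least two, and the section is $v=y=0$. Substitute $f^{2r}v$ for $v$ and $f^ry$ for $y$:
$$y=f^r\ell(v)+f^{-r}Q(f^{2r}v,f^ry).$$
For large $r$ the coefficients come from $B$, and then there is a solution $y$ in $(v)B\{v\}$. Thus $v\mapsto f^{2r}v$ lifts to a map $\Spec B\{v\}_f\to V'$. The composite to $V$ agrees with the canonical lift over $B_f[[v]]$. It therefore equals the canonical lift, because $B\{v\}_f\to B_f[[v]]$ is injective for noetherian $B$.

So $\gamma(f^{2r}v)$ vanishes on $B\{v\}_f$. It comes from some $\beta\in E_{Z(f)}(V_1)$, where $V_1\to\A^m_B$ is \'etale and is an isomorphism over the zero section. The pullback $V_2$ of $V_1$ along $v\mapsto fv$ is isomorphic to $\A^m_B$ over $Z(f)$. Hence
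$$\beta(fv)\in E_{Z(f)}(V_2)=E_{Z(f)}(\A^m_B)=E_{Z(f)}(B),$$
and $\gamma(f^{2r+1}v)$ is constant.
\end{proof}

\begin{proposition}\label{prop:const}
In the situation of Theorem \ref{th:rig}(3), let $\gamma\in P(A\{v\})$. Then there are a finite free local $A$-algebra $A'$ and elements $f_1,\dots,f_e\in A'$, generating an ideal which contains a power of $IA'$, such that $\gamma(f_jv)=\gamma(0)$ in $E(A'\{v\})$ for all $j$.
\end{proposition}
\begin{proof}
Let $\gamma$ be defined on an \'etale neighbourhood $V$ of the zero section. By hypothesis it vanishes on an \'etale $V$-scheme $V'$ covering $V\times_SU$. The restriction of $V'$ to the zero section is covered by finitely many standard \'etale $A$-schemes $\Spec(A[y]/g_\alpha)_{b_\alpha}$, with $g_\alpha$ monic.

Take for $A'$ a local factor of a finite free algebra over which all $g_\alpha$ split, with roots $y_{\alpha\beta}$. The non-vanishing loci of the elements $f=b_\alpha(y_{\alpha\beta})$ cover $\Spec A'\times_SU$. Over each of them the zero section lifts to $V'$, so $\gamma$ vanishes in $E(A'_f\{v\})$. By Lemma \ref{lm:scale}, suitable powers of these elements have the required property.
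\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rig}]
Let $a\in P(C)$. For a monic $g$ regard $H(\cO_{Z_g})$ as a correspondence from $\Spec A$ to $C$, and put
$$\rho(g)=H(\cO_{Z_g})^*a\in P(A).$$
Lemma \ref{lm:sublag} gives $\rho(gg')=\rho(g)+\rho(g')$. Linked polynomials have the same value of $\rho$. Moreover $\rho(t)=h\,c_0^*a$ and $\rho(t-1)=h\,c_1^*a$. Part (1) now follows from Corollary \ref{cor:link}.

(2) Consider any nondegenerate $A[t]$-linear form on $A[t]/(t-\epsilon)q^2$, where $\epsilon\in\{0,1\}$. The ideal $L=((t-\epsilon)q)\simeq A[t]/q$ is isotropic, with $L^\perp=(q)$. Since $L$ is self-dual, $H(L)$ is a multiple of $h$. By Lemma \ref{lm:sublag}, the form acts on $P$ as $\langle u_\epsilon\rangle c_\epsilon^*$ for some $u_\epsilon\in A^*$. So Corollary \ref{cor:link} with $n=2$ gives $\langle u_0\rangle c_0^*=\langle u_1\rangle c_1^*$ on $P(C)$. Evaluating on elements pulled back from $A$, we see that $\langle u_0\rangle$ and $\langle u_1\rangle$ define the same automorphism of $P(A)$. Hence $c_0^*=c_1^*$.

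(3) We may assume that $C$ has a good compactification of some level $m$. Identify $v$ with the universal polynomial of degree less than $m$, and apply Proposition \ref{prop:const} to $\gamma=\rho(t^m+v)$. Define $\rho$ over $A'$ by the same formula, with values in $E(A')$. Since $A'$ is henselian, we may evaluate at any $v$ with coefficients in its maximal ideal. For these $v$ we obtain
$$\rho(t^m+f_jv)=\rho(t^m).$$
Apply Proposition \ref{prop:link} over $A'$, with $n=1$ and these $f_j$. Since $p\in I$, the polynomial $g=(t-1)^{p^r}$ satisfies its hypothesis for large $r$. Therefore
$$p^r\rho(t-1)+(l+em)\rho(t)=(p^r+l+em)\rho(t)\quad\text{in }E(A').$$
The composite of the correspondence $H(A')$ with $\Spec A'\to\Spec A$ is $dh$, where $d$ is the rank of $A'$. So $dh$ kills the kernel of $P(A)\to E(A')$, and
$$d\,p^rh^2(c_1^*a-c_0^*a)=0.$$
By Lemma \ref{lm:h}, $c_1^*a-c_0^*a$ is torsion.
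\end{proof}

\section{Sheaves supported on the closed fibre}\label{sect:fib}

\begin{theorem}\label{th:fib}
Let $P$ be a rigid presheaf with GW-transfers such that $P_\Nis$ vanishes on $Sm_U$. Then $P_\Nis$ is strictly homotopy invariant.
\end{theorem}

For affine $X\in Sm_S$, let $X^h$ be the henselisation of $X$ along $X_k$.

\begin{lemma}\label{lm:lift}
Let $X,Y\in Sm_S$ be affine. Every framed correspondence from $X_k$ to $Y_k$ lifts to one from $X^h$ to $Y$. Each lift factors uniquely through every affine \'etale $Y'\to Y$ with $Y'_k=Y_k$. Any two lifts are the fibres at $0$ and $1$ of a framed correspondence from $(\A^1\times X)^h$ to $Y$.
\end{lemma}
\begin{proof}
Let $Z_0\subset\A^m_{X_k}$ be the support, and let $W$ be the henselisation of $\A^m_X$ along $Z_0$. The given correspondence is a morphism $W_k\to\A^m\times Y$.

We claim that its lifts are the same as its extensions $(\varphi,g)$ to $W$. The support of a lift is henselian along $Z_0$. So the henselisation along this support is again $W$, and the lift defines an extension. Conversely, an extension is defined on an affine \'etale neighbourhood of $Z_0$ on which the closed fibre of $Z(\varphi)$ has underlying set $Z_0$. By Zariski's main theorem and lifting of idempotents, $Z(\varphi)\times_XX^h$ splits uniquely into a finite part and a part with empty closed fibre. The finite part embeds into $\A^m_{X^h}$ by Nakayama's lemma, and it is the support of a lift.

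The pair $(W,W_k)$ is henselian and $\A^m\times Y$ is smooth and affine. So an extension exists \cite[Tag 07M7]{St}, and $g$ lifts uniquely to $Y'$.

Finally, let $W'$ be the henselisation of $\A^1\times W$ along $\A^1\times Z_0$. Two extensions and the constant homotopy glue to a morphism on the closed subscheme $W'_k\cup(\{0,1\}\times W)$. The scheme $W'$ is henselian along this subscheme, so the morphism extends to $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fib}]
Replace $P$ by its image in $P_\Nis$. Then sections are determined by their germs at points over $s$. So for affine $Y$ rigidity gives
$$i_0^*=i_1^*\colon P((\A^1\times Y)^h)\to P(Y^h).$$
By Lemma \ref{lm:lift}, a framed correspondence from $X^h$ to $Y$ induces a map $P(Y^h)\to P(X^h)$. This is compatible with composition and depends only on the closed fibre of the correspondence. Every smooth affine $k$-scheme lifts to $S$ \cite[Tag 07M8]{St}. Hence $P_0(Y_k)=P(Y^h)$ is a homotopy invariant stable linear framed presheaf on smooth affine $k$-schemes.

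Extend it to $Sm_k$ by $P_0(T)=\varprojlim P_0(T')$, the limit over smooth affine $T'\to T$. A correspondence $(Z,V,\varphi,g)$ with affine source is the composite of $(Z,V,\varphi,\mathrm{id})$ and $g$, where $V$ can be taken affine. The resulting pullback is unchanged by refining $V$. So the extension is again a homotopy invariant stable linear framed presheaf, and Theorem \ref{th:field} applies to it.

Let $\iota\colon Y_k\to Y$ be the inclusion. The maps $P(Y)\to P_0(Y_k)$ induce $P_\Nis\to\iota_*(P_0)_\Nis$. This is an isomorphism on stalks over $s$, and both sides vanish over $U$. Since $\iota_*$ is exact, $N^i(Y,P)=N^i(Y_k,P_0)=0$.
\end{proof}

\begin{corollary}\label{cor:fib}
A homotopy invariant sheaf with GW-transfers vanishing on $Sm_U$ is strictly homotopy invariant. If $\dim S=0$, the same holds for the sheaf associated with any homotopy invariant presheaf with GW-transfers.
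\end{corollary}
\begin{proof}
In both cases $P(C)=P(\A^1_A)=P(A)$ for every $I$-line $C$. In the first case the sheaf is supported on the closed fibre. In the second $I$ is nilpotent, so $C=\A^1_A$.
\end{proof}

\section{Strict homotopy invariance of the associated sheaf}\label{sect:main}

\begin{proposition}\label{prop:key}
Let $S$ be local and assume \eqref{eq:coef}. Let $K$ be an $\A^1$-local complex of presheaves of $\Lambda$-modules with GW-transfers. If $\cH^i(K)$ vanishes on $Sm_U$, then it is strictly homotopy invariant.
\end{proposition}
\begin{proof}
The sheaf $\cH^i(K)$ is associated with the homotopy invariant presheaf $P=H^i_\Nis(-,K)$. By Corollary \ref{cor:fib} we may assume that $\dim S>0$, so that $\Lambda\otimes k=0$. Then $P_{tors}$ is the filtered union of the $n$-torsion subpresheaves $P_n$, with $n$ invertible in $k$. By Theorem \ref{th:fib} it suffices to show that $hP_n$, $P_n/hP_n$ and $P/P_{tors}$ are rigid.

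The three parts of Theorem \ref{th:rig} give this, except in two cases. If $\chr k=0$, then $P/P_{tors}=0$. If $\chr k=2$, then $n$ is odd, and $(P_n/hP_n)(A)=0$ by Lemma \ref{lm:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cx}]
Only the direct implication needs proof. Let $K$ be $\A^1$-local. We use induction on $\dim S$, and may assume that $S$ is local and that the theorem holds over $U$. It suffices to show that every truncation $\tau^{\le n}K$ is $\A^1$-local.

By the induction hypothesis $\tau^{>n}K$ is $\A^1$-local over $U$. Hence the complex
$$K''(Y)=L(\tau^{>n}K)(Y\times_SU)$$
is $\A^1$-local over $S$. Its cohomology lies in degrees greater than $n$. Put $K'=\Cone(K\to K'')[-1]$. This complex is $\A^1$-local, and $\tau^{\le n}K'\to\tau^{\le n}K$ is a stalkwise quasi-isomorphism.

For $i>n$ the sheaves $\cH^i(K')$ vanish on $Sm_U$. They are strictly homotopy invariant by Proposition \ref{prop:key}. Thus $\tau^{>n}K'$ is $\A^1$-local, and so is $\tau^{\le n}K'$.
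\end{proof}

\begin{proof}[Proof of Theorem \ref{th:base}]
Clearly (a) implies (b). Assume (b) or (c); we prove (a) and (c) by induction on $\dim S$. We may take $S$ local, and dimension zero is covered by Corollary \ref{cor:fib}. So let $\dim S>0$, and suppose that $\cF_\Nis$ is strictly homotopy invariant over $U$.

The complex $Y\mapsto L\cF(Y\times_SU)$ is $\A^1$-local. By Theorem \ref{th:cx}, its zeroth cohomology sheaf $j_*j^*\cF_\Nis$ is strictly homotopy invariant. Consider the exact sequence of sheaves with GW-transfers
$$0\to\cF_0\to\cF_\Nis\to j_*j^*\cF_\Nis\to\cF_1\to0 .$$
The sheaves $\cF_0$ and $\cF_1$ vanish on $Sm_U$. If (c) holds, they are strictly homotopy invariant by Corollary \ref{cor:fib}, and (a) follows.

If (b) holds, then $\cF_0\subset\cF_\Nis$ is homotopy invariant, hence strictly so. Therefore
$$N^0(X,\cF_1)=N^1(X,\cF_\Nis/\cF_0)=N^1(X,\cF)=0,$$
and (c) holds.
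\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sing}]
By Theorem \ref{th:field} and Lemma \ref{lm:L}, the complex $L\cF$ is homotopy invariant and satisfies excision on $Sch_k$. Its restriction $K$ to $Sm_X$ is therefore an $\A^1$-local complex with GW-transfers over $X$, and $\cH^0(K)=\overline\cF$. Apply Theorem \ref{th:cx} to $K[1/p]$, with $S=X$ and $\Lambda=\Z[1/p]$.
\end{proof}

\begin{example}\label{ex:cusp}
Let $k$ be any field and $S=\A^2_k$. Let $\nu\colon\A^1\to S$, $z\mapsto(z^2,z^3)$, be the normalisation of the cuspidal cubic $T$, and let $\iota$ be the inclusion of the origin. The sheaves $\Gm$ and $\nu_*\Gm$ on $Sm_S$ have GW-transfers given by determinants. They are strictly homotopy invariant, since $\nu$ is finite and all schemes involved are smooth over $k$. There is an exact sequence
$$0\to\cG\to\Gm\to\nu_*\Gm\to\iota_*\Ga\to0,$$
in which the last map sends a unit congruent to $a(1+bz)$ modulo $z^2$ to $b$. Hence $N^0(-,\cG)=N^1(-,\cG)=0$, whereas
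$$N^2(S,\cG)=tk[t].$$
Also $\cG$ is a cohomology sheaf of the $\A^1$-local complex $\Gm\to\nu_*\Gm$. So Theorems \ref{th:base} and \ref{th:cx} fail for $\Lambda=\Z$. They fail whenever $\Lambda\otimes k\ne0$: tensor this complex with $\Lambda\otimes k_0$, where $k_0$ is the prime field.

Next let $\pi\colon X\to S$ consist of two copies of $S$ glued along $T$, and take $\cF=\Gm$ on $Sm_k$. Determinants and restriction to the two copies give maps
$$\pi_*\cO^*\to\pi_*\overline\cF\to\Gm\times\Gm .$$
A pair of units in the image of the second map agrees after pullback along $\nu$, hence over $T$. So $\pi_*\cO^*=\Gm\oplus\cG$ is a direct summand of $\pi_*\overline\cF$, and $N^2(X,\overline\cF)$ contains $tk[t]$. Thus the $p$-torsion in Theorem \ref{th:sing} does occur, and in characteristic zero that theorem fails even rationally.
\end{example}

\begin{remark}
The conditions of Theorem \ref{th:base} are not automatic; compare \cite[Section 8.1]{DKO}. Over $S=\Spec k[x]$, let $\cF\subset\Gm\otimes\mathbb Q$ consist of the sections which are trivial near the fibre $x=0$. Then $1+xt$ is a non-constant section over $\A^1$ of the cokernel in (c).
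\end{remark}

\begin{remark}
Presheaves with Witt-transfers have GW-transfers with $h=0$, so all three theorems apply to them.
\end{remark}

Let $\mathbf D$ be the category of complexes of presheaves of $\Lambda$-modules with GW-transfers, localised at stalkwise quasi-isomorphisms. Let $\mathbf{DM}^{GW}_{\mathrm{eff}}(S,\Lambda)$ be its full subcategory of $\A^1$-local complexes, and let $L_{\A^1}$ be left adjoint to the inclusion.

\begin{corollary}
Assume \eqref{eq:coef}. The standard t-structure on $\mathbf D$ restricts to $\mathbf{DM}^{GW}_{\mathrm{eff}}(S,\Lambda)$, and its heart consists of the strictly homotopy invariant sheaves. If $\cH^i(K)=0$ for $i>0$, then $\cH^i(L_{\A^1}K)=0$ for $i>0$.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{th:cx}. For the second, the map $L_{\A^1}K\to\tau^{>0}L_{\A^1}K$ has an $\A^1$-local target and vanishes on $K$. So it is zero.
\end{proof}

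\end{document}
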